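\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

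\title[A single-valued discrete Mikhailov model]{A single-valued symmetric discrete Mikhailov model and the completeness of its solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu and Zhao recently found four conjugation-symmetric discretizations of the scalar Mikhailov model, each with a multi-valued evolution. We replace them by one single-valued model for matrix fields of any size. In the scalar case it implies all four and is strictly stronger than each. It has a Lax pair and admits one local and two nonlocal reductions. The local reduction is a discrete Fokas--Lenells (dFL) equation without singularities, and we prove that its Cauchy matrix solitons are complete: a solution on an $N_1\times N_2$ rectangle is exactly the restriction of a soliton solution if and only if an explicit, generic transversality condition holds. At most $N_1+N_2+1$ solitons are needed (one more at a degenerate corner), and some solutions need that many. On the infinite line we give a necessary and sufficient condition for global solvability with data of finite charge $\cC$. It excludes at most $\cC/\pi$ values of the time step, and this bound is sharp.
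\end{abstract}

\keywords{Discrete Mikhailov model; Discrete Fokas--Lenells equation; Lax pair; Completeness of solitons; Initial value problem.}

\maketitle

\section{Introduction}

The Mikhailov model is the first negative flow of the potential Kaup--Newell (KN) hierarchy and a close relative of the massive Thirring model (MTM) \cite{GIK}. For a $d_1\times d_2$ matrix $\mu$ and a $d_2\times d_1$ matrix $\nu$ it can be normalized as (cf. \cite{MY})
\begin{subequations}\label{MM}
\begin{align}
&\mu_{xt}=4\mu+2\ii(\mu\nu\mu_x+\mu_x\nu\mu),\\
&\nu_{xt}=4\nu-2\ii(\nu\mu\nu_x+\nu_x\mu\nu).
\end{align}
\end{subequations}
The local reduction $\nu=\mu^\dagger$ gives the Fokas--Lenells (FL) equation \cite{F,LF} and its vector and matrix versions. There are also the nonlocal reductions $\nu=\mu_-^T$ and $\nu=\ii\mu_-^\dagger$, where $f_-$ is $f$ with both arguments reversed in sign.

Zhao, Mu and Zhang \cite{ZMZ} discretized the scalar model by the Cauchy matrix approach \cite{NAH}, but their system has no conjugation symmetry. Mu and Zhao \cite{MZ} then found four symmetric families, their local reductions, and soliton and multiple-pole solutions. They obtained the reduction $\nu=\ii\mu_-^*$ by recombining equations from different families. All their equations contain the square roots
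\begin{equation}\label{PQ}
P=\big(4p^2-(\mu+\wt\mu)^2(\nu+\wt\nu)^2\big)^{1/2},\qquad
Q=\big(4/q^2-(\wh\mu-\mu)^2(\wh\nu-\nu)^2\big)^{1/2},
\end{equation}
where $\wt f=f(n+1,m)$, $\wh f=f(n,m+1)$ and $p,q$ are the lattice parameters. As they point out, the evolution is multi-valued. The local reduction requires $P$ and $Q$ to be real, which they argue for large $p$ and $q$. This leaves open which lattice equation the solitons actually determine, and whether it can be solved for general data.

More is known about the MTM, which was fully discretized in \cite{NCQ,T,CF,MWZ}. In particular, Tsuchida \cite{T} obtained a matrix Yang--Baxter map by refactorizing Darboux matrices of the Chen--Lee--Liu spectral problem. The refactorization in Section 2 is a KN counterpart of his, and the method of tracking kernels on Grassmannians comes from \cite{TU,GV,SV}. We claim no novelty for this mechanism. We use it to prove the following.
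\begin{itemize}
\item[(i)] One single-valued matrix model admits all three reductions. In the scalar case it contains the Cauchy matrix solutions of \cite{MZ} and implies all four families, whereas each family has extra solutions depending on an arbitrary function (Sections 2 and 3).
\item[(ii)] Its local reduction is solvable for all Goursat data and all $p,q>0$ with $pq\ne1$. The roots \eqref{PQ} stay real (Theorem \ref{T-global}).
\item[(iii)] Every transversal solution on a finite rectangle is exactly a soliton solution, with a sharp bound on the number of solitons (Theorem \ref{T-complete}). Hence the solitons satisfy no continuous lattice relation beyond the consequences of our equation.
\item[(iv)] On the line, the initial value problem is globally solvable precisely when $p$ is not an eigenvalue of the data. There are sharp charge thresholds for the absence of such eigenvalues and for the non-negativity of $P$ and $Q$ (Theorem \ref{T-line}).
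\end{itemize}
Statement (iii) is the main result. It is a converse to the Cauchy matrix construction. The nearest results we know are Marchenko's study of limits of reflectionless potentials through Weyl functions \cite{Ma}, and the soliton-type formulas of Atkinson and Joshi \cite{AJ} for strips bounded by singularities. For the initial value problem on the line for the lattice potential KdV equation, see \cite{BJ}.

The paper is arranged as follows. Section 2 introduces the model, Section 3 gives its Cauchy matrix solutions, and Section 4 proves convergence to \eqref{MM}. Section 5 treats the reductions and proves (ii)--(iv). Section 6 concludes. Appendix A contains the comparison with the four families, and Appendix B an asymptotic result on linear difference equations.

\section{Single-valued symmetric discrete Mikhailov model}

Throughout, $p,q>0$ and $pq\neq1$. We put $p_1=p$, $p_2=1/q$, $T_1f=\wt f$ and $T_2f=\wh f$. Matrices of order $d=d_1+d_2$ are split into blocks of sizes $d_1,d_2$, and ``triangular'' refers to these blocks. A scalar added to a matrix stands for a multiple of the identity. We write
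\[
\sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
g(c)=\begin{pmatrix}I&0\\ \ii c&I\end{pmatrix},\qquad E_j(\lambda)=\lambda+p_j\sigma .
\]

\subsection{Lax matrices and key relations}

For any $p>0$ let $\cE_p$ be the set of matrices
\begin{equation}\label{L}
L(\lambda)=\begin{pmatrix}\lambda+\alpha&b\\ \ii\lambda c&\lambda+\delta\end{pmatrix}=g(c)(\lambda+S),\qquad
S=\begin{pmatrix}\alpha&b\\-\ii c\alpha&\delta-\ii cb\end{pmatrix},
\end{equation}
for which $S$ is similar to $p\sigma$. Equivalently, $\det L=(\lambda+p)^{d_1}(\lambda-p)^{d_2}$ and $L^\vee:=(\lambda^2-p^2)L^{-1}$ is a polynomial. The shape \eqref{L} says exactly that $L$ has degree one, its leading coefficient is $g(c)$, and $L(0)$ is upper triangular.

\begin{prop}\label{P-edge}
{\rm(i)} For $L\in\cE_p$ we have
\begin{equation}\label{Lv}
L^\vee=\begin{pmatrix}\lambda-p^2\alpha^{-1}&-b\\-\ii\lambda c&\lambda-p^2\delta^{-1}\end{pmatrix},\qquad
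\alpha-p^2\alpha^{-1}=\ii bc .
\end{equation}
At $\lambda=\pm p$, $\im L^\vee=\ker L$ and $\ker L^\vee=\im L$. The spaces $\ker L(p)$ and $\ker L(-p)$ have dimensions $d_2$ and $d_1$, and together they determine $L$.

{\rm(ii)} Let $\xi\in\mathbb C^{d_1\times d_2}$ and $\eta\in\mathbb C^{d_2\times d_1}$, with $I\pm\ii p\xi\eta$ invertible. Then
\begin{equation}\label{chart}
\begin{aligned}
\alpha&=p(I-\ii p\xi\eta)^{-1}(I+\ii p\xi\eta),& b&=2p(I-\ii p\xi\eta)^{-1}\xi,\\
\delta&=-p(I+\ii p\eta\xi)^{-1}(I-\ii p\eta\xi),& c&=2p(I+\ii p\eta\xi)^{-1}\eta
\end{aligned}
\end{equation}
define the element of $\cE_p$ whose kernels at $p$ and $-p$ are spanned by the columns of $\binom{-\xi}{I}$ and $\binom{I}{-\ii p\eta}$.
\end{prop}

\begin{proof}
The blocks $\alpha,\delta$ are invertible because $L(0)$ is. Since $S^2=p^2$, we have $L^\vee=(\lambda-S)g(-c)$. This matrix has leading coefficient $g(-c)$, upper right block $-b$ and constant term $-p^2L(0)^{-1}$, which gives its form. The second relation in \eqref{Lv} is the upper left block of $LL^\vee=\lambda^2-p^2$. The statements on kernels and images hold because $S$ is diagonalizable. The two kernels are the eigenspaces of $S$, and $S$ determines $L$ because $\alpha$ is invertible. For (ii), substitution shows that $L(p)$ and $L(-p)$ annihilate the given columns. Hence $S$ is similar to $p\sigma$.
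\end{proof}

\subsection{The model and its symmetries}

The fields $\mu,\nu$ live on the vertices of $\mathbb Z^2$. Put
\begin{equation}\label{wz}
w=(-1)^n\mu,\qquad z=(-1)^n\nu,\qquad b_j=T_jw-w,\qquad c_j=T_jz-z .
\end{equation}
To the edge leaving a vertex in direction $j$ we attach $L_j\in\cE_{p_j}$, with blocks $\alpha_j,b_j,c_j,\delta_j$. The \emph{discrete Mikhailov model} is
\begin{equation}\label{model}
\wh L_1L_2=\wt L_2L_1 ,
\end{equation}
the compatibility condition of the Lax pair $T_j\Phi=L_j\Phi$. A solution consists of the vertex fields together with the edge matrices.

\begin{theorem}\label{T-model}
For $L_1,\wh L_1\in\cE_{p_1}$ and $L_2,\wt L_2\in\cE_{p_2}$, equation \eqref{model} is equivalent to
\begin{equation}\label{ker}
\ker\wh L_1(\pm p_1)=L_2(\pm p_1)\ker L_1(\pm p_1),\qquad
\ker\wt L_2(\pm p_2)=L_1(\pm p_2)\ker L_2(\pm p_2).
\end{equation}
Thus the data $w,z,L_1,L_2$ extend to a quadrilateral in at most one way. In the coordinates \eqref{chart}, wherever the inverses exist, the extension is the rational map
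\begin{subequations}\label{map}
\begin{align}
T_l\xi_j&=\big((p_j+\alpha_l)\xi_j-b_l\big)\big(p_j+\delta_l-\ii p_jc_l\xi_j\big)^{-1},\label{map-a}\\
T_l\eta_j&=\big((p_j-\delta_l)\eta_j-c_l\big)\big(p_j-\alpha_l+\ii p_jb_l\eta_j\big)^{-1},\qquad \{j,l\}=\{1,2\}.
\end{align}
\end{subequations}
For three distinct positive parameters the model is consistent around the cube.
\end{theorem}

\begin{proof}
Evaluating \eqref{model} at $\pm p_1$, where $L_2$ and $\wt L_2$ are invertible, gives the first half of \eqref{ker}. The second half is symmetric.

Conversely, assume \eqref{ker}. Then $F=\wh L_1L_2$ and $F'=\wt L_2L_1$ have the same kernel at each of the four points $\pm p_j$. At these points $F^{-1}$ has a simple pole whose residue has its image in $\ker F$. So $F'F^{-1}$ has no poles. It tends to some $g(e)$ at infinity and is upper triangular at $0$, hence equals $I$. The off-diagonal blocks of \eqref{model} give $\wh b_1+b_2=\wt b_2+b_1$ and the same for $c$. Thus $\wh{\wt w}$ and $\wh{\wt z}$ are well defined.

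Formula \eqref{map} is \eqref{ker} applied to the columns in Proposition \ref{P-edge}(ii). On a cube, the two computations of $T_2T_3L_1$ transport the kernels of $L_1$ by $(T_3L_2)L_3$ and by $(T_2L_3)L_2$. These products are equal. The same holds in the other two directions.
\end{proof}

Write $F^\sharp(\lambda)=F(-\lambda^*)^\dagger$, $J_\tau=\diag(\tau\lambda I,I)$ and $J=J_{\ii}$. Let $L_{j,-}$ be the matrix on the reflected edge, so that $L_{1,-}(n,m)=L_1(-n-1,-m)$ and $L_{2,-}(n,m)=L_2(-n,-m-1)$.

\begin{prop}\label{P-sym}
The following involutions map solutions of \eqref{model} to solutions:
\begin{subequations}
\begin{align}
(\mu,\nu)&\mapsto(\nu^\dagger,\mu^\dagger),& L_j&\mapsto-J^{-1}(L_j^\vee)^\sharp J,\label{sym-a}\\
(\mu,\nu)&\mapsto(\nu_-^T,\mu_-^T),& L_j&\mapsto J_{-\ii}^{-1}L_{j,-}^TJ_{-\ii},\label{sym-b}\\
(\mu,\nu)&\mapsto(\ii\nu_-^\dagger,\ii\mu_-^\dagger),& L_j&\mapsto J_1^{-1}L_{j,-}(\lambda^*)^\dagger J_1 .\label{sym-c}
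\end{align}
\end{subequations}
\end{prop}

\begin{proof}
By \eqref{L} and \eqref{Lv}, the three operations send $(\alpha,b,c,\delta)$ to
\[
\big(p^2(\alpha^\dagger)^{-1},c^\dagger,b^\dagger,p^2(\delta^\dagger)^{-1}\big),\qquad
(\alpha^T,-c^T,-b^T,\delta^T),\qquad(\alpha^\dagger,-\ii c^\dagger,-\ii b^\dagger,\delta^\dagger).
\]
This agrees with \eqref{wz}. They preserve $\det L$ and the polynomiality of $L^\vee$. The first keeps the order of products. The other two reverse it, as does the reflection of the lattice.
\end{proof}

\subsection{The scalar model}

For $d_1=d_2=1$, the condition $L_j\in\cE_{p_j}$ reads
\begin{equation}\label{ad}
\alpha_j+\delta_j=\ii b_jc_j,\qquad\alpha_j\delta_j=-p_j^2 .
\end{equation}
Hence $P=\alpha_1-\delta_1$ and $Q=\alpha_2-\delta_2$ are the roots \eqref{PQ}, and an edge matrix records only the choice of a root. For Cauchy matrix solutions, a relation equivalent to \eqref{ad} appears in \cite[Theorem 2.1]{MWZ}. Define
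\begin{align*}
\cD&=p_1^2+p_2^2-2\alpha_1\alpha_2+\ii(\alpha_1c_1b_2+\alpha_2c_2b_1),\\
\cD'&=p_1^2+p_2^2-2\delta_1\delta_2+\ii(\delta_1b_1c_2+\delta_2b_2c_1).
\end{align*}

\begin{prop}\label{P-scalar}
Scalar data $w,z,L_1,L_2$ extend to a quadrilateral if and only if $\cD\cD'\ne0$. In that case
\begin{equation}\label{scalar}
\wh{\wt\mu}+\mu=\frac{p^2-q^{-2}}{\cD}(\wt\mu+\wh\mu),\qquad
\wh{\wt\nu}+\nu=\frac{p^2-q^{-2}}{\cD'}(\wt\nu+\wh\nu),\qquad
\frac{\wh\alpha_1}{\alpha_1}=\frac{\wt\alpha_2}{\alpha_2}=\frac{\cD'}{\cD}.
\end{equation}
\end{prop}

\begin{proof}
Given an extension, put $e=\wh{\wt z}-z$ and write
\begin{equation}\label{Sprime}
\wh L_1=g(e)(\lambda+S_1')g(-c_2),\qquad\wt L_2=g(e)(\lambda+S_2')g(-c_1).
\end{equation}
Then \eqref{model} says that $S_1'+S_2=S_2'+S_1=:\Sigma$ and $S_1'S_2=S_2'S_1=:G$. It follows that $\Sigma S_j=G+p_j^2$. With $\Delta=S_1-S_2$ we get $\Sigma\Delta=p_1^2-p_2^2$, which is the matrix lattice potential KdV equation. The matrix $\Delta$ is traceless, and $\Delta^2=-\det\Delta=\cD$ by \eqref{ad}. So $\cD\ne0$ and
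\begin{equation}\label{Sigma}
\Sigma=(p_1^2-p_2^2)\Delta/\cD .
\end{equation}
From $G=\Sigma S_2-p_2^2$ and \eqref{ad},
\begin{equation}\label{G11}
\cD G_{11}=(p_1^2-p_2^2)(\alpha_1\alpha_2-p_2^2-\ii\alpha_2c_2b_1)-p_2^2\cD=\alpha_1\alpha_2\cD'.
\end{equation}
The first row of either side of \eqref{model} is that of $\lambda^2+\lambda\Sigma+G$. Therefore $\Sigma_{12}=\wh{\wt w}-w$ and $G_{11}=\wh\alpha_1\alpha_2=\wt\alpha_2\alpha_1\neq0$. This proves $\cD'\ne0$ and the first and third formulas. The second follows from \eqref{sym-a}, which turns $\cD$ into $\cD'^*$.

Conversely, let $\cD\cD'\ne0$ and put $S_j'=\Delta S_j\Delta^{-1}$. The two expressions for $\Sigma$ agree, and so do those for $G$. By \eqref{G11}, $G_{11}\ne0$, so some $g(e)G$ is upper triangular. Then \eqref{Sprime} is an extension.
\end{proof}

\begin{theorem}\label{T-families}
Every scalar solution of \eqref{model} satisfies all eight equations of the four families of \cite{MZ}. Each of these families has solutions with $\nu=\mu^*$ and real $P,Q$ that do not solve \eqref{model} for any choice of the roots.
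\end{theorem}

The proof is in Appendix A.

\section{Explicit solutions}

Let $\bK,\bL$ be constant $N\times N$ matrices whose spectra avoid $0,\pm p_1,\pm p_2$. Let $\br,\bs$ be $N\times d$ matrix functions and $\bM$ an $N\times N$ matrix function satisfying the determining equations
\begin{subequations}\label{DES}
\begin{gather}
\bK\bM-\bM\bL=\br\bs^T,\qquad T_j\br=\bK\br-p_j\br\sigma,\qquad \bs^T=(T_j\bs^T)\bL-p_j\sigma T_j\bs^T,\label{DES-a}\\
T_j\bM=\bM+\br\,T_j\bs^T.\label{DES-b}
\end{gather}
\end{subequations}

\begin{theorem}\label{T-Cauchy}
Put $u=\bs^T\bM^{-1}\br$ and $v=I-\bs^T\bM^{-1}\bK^{-1}\br$. Wherever $\bM$ and $v_{11}$ are invertible,
\[
w=u_{12},\qquad z=\ii v_{21}v_{11}^{-1},\qquad L_j=g(T_jz)(E_j+T_ju-u)g(-z)
\]
solve \eqref{model}.
\end{theorem}

\begin{proof}
The two directions are alike, so take $j=1$. By \eqref{DES-a},
\[
\bK\wt\br+p\wt\br\sigma=(\bK^2-p^2)\br,\qquad\bs^T\bL+p\sigma\bs^T=\wt\bs^T(\bL^2-p^2).
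\]
Together with \eqref{DES-b} and $\bK^2\bM-\bM\bL^2=\bK\br\bs^T+\br\bs^T\bL$, this yields $(\bK^2-p^2)\bM=\wt\bM(\bL^2-p^2)+\wt\br\bs^T$. Put $y=\bs^T\bM^{-1}$ and $V=p\sigma+\wt u-u$. Multiplying by $\wt y$ on the left and $\bM^{-1}$ on the right gives $\wt y(\bK^2-p^2)=y\bK+Vy$. For $\Gamma_0=I+y(\lambda-\bK)^{-1}\br$ we obtain
\[
\wt\Gamma_0E_1=E_1+\wt u+\wt y(\bK^2-p^2)(\lambda-\bK)^{-1}\br=(\lambda+V)\Gamma_0 .
\]
Hence $L_j=(T_j\Gamma)E_j\Gamma^{-1}$ with $\Gamma=g(z)\Gamma_0$, and \eqref{model} follows. The matrix $\Gamma(0)=g(z)v$ is upper triangular, so $L_j$ has the shape \eqref{L}, with off-diagonal blocks as in \eqref{wz}. The Sylvester equation gives $\det\Gamma=\det(\lambda-\bL)/\det(\lambda-\bK)$. So $\det L_j=\det E_j$, and $L_j^\vee=\Gamma E_j^\vee(T_j\Gamma)^{-1}$ is regular at $\pm p_j$. Thus $L_j\in\cE_{p_j}$.
\end{proof}

\begin{remark}
This covers the AKNS- and KP-type soliton and multiple-pole solutions of \cite{MZ}. In the notation of that paper, where $\bL$ is called $\boldsymbol L$, exchange the two columns of $\br$ and of $\bs$, so that $\boldsymbol a=-\sigma$. Then replace $\br$, $\bs^T$ and $\boldsymbol C+\bM$ by $p^n\bK^m\br\boldsymbol a^n$, $p^{-n}\boldsymbol a^n\bs^T\bL^{-m}$ and $\bK^m(\boldsymbol C+\bM)\bL^{-m}$. This gives \eqref{DES-a} and the same $\mu,\nu$. In both schemes \eqref{DES-b} follows from uniqueness for the Sylvester equation.
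\end{remark}

\section{Continuum limit}

Put $\epsilon_1=1/p$, $\epsilon_2=1/q$, $t=n\epsilon_1$ and $x=m\epsilon_2$. Rescale the coordinates \eqref{chart} by
\[
(\phi,\phi')=-(-1)^np\,(\xi_1,\eta_1),\qquad(\psi,\psi')=(-1)^n(\xi_2,\eta_2).
\]
The following argument is of the type used in \cite{BMS}.

\begin{prop}
Let $(\mu^c,\nu^c)$ be a smooth solution of \eqref{MM} near $[0,T]^2$. Prescribe $(\mu,\nu)=(\mu^c,\nu^c)$ at the origin, $(\phi,\phi')=(\mu^c,\nu^c)$ on $m=0$, and $(\psi,\psi')=\frac12(\mu^c_x,\nu^c_x)$ on $n=0$. If $\epsilon=\epsilon_1+\epsilon_2$ is small, the lattice solution exists on $[0,T]^2$, and $(\mu,\nu)=(\mu^c,\nu^c)+O(\epsilon)$ uniformly there.
\end{prop}

\begin{proof}
By \eqref{chart}, $\epsilon_1\alpha_1=I+2\ii\epsilon_1\phi\phi'+O(\epsilon_1^2)$, $-\epsilon_1\delta_1=I-2\ii\epsilon_1\phi'\phi+O(\epsilon_1^2)$, $\alpha_2,\delta_2=O(\epsilon_2)$, and
\begin{equation}\label{mid}
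\wt\mu+\mu=2(I-\ii\epsilon_1\phi\phi')^{-1}\phi,\qquad\wh\mu-\mu=2\epsilon_2(I-\ii\epsilon_2\psi\psi')^{-1}\psi ,
\end{equation}
with similar formulas for $\nu$. Uniformly on bounded sets, \eqref{map} therefore becomes
\begin{align*}
\wh\phi&=\phi+2\epsilon_2\psi+O(\epsilon\epsilon_2),&
\wt\psi&=\psi+2\epsilon_1(\phi+\ii\phi\phi'\psi+\ii\psi\phi'\phi)+O(\epsilon\epsilon_1),\\
\wh\phi'&=\phi'+2\epsilon_2\psi'+O(\epsilon\epsilon_2),&
\wt\psi'&=\psi'+2\epsilon_1(\phi'-\ii\phi'\phi\psi'-\ii\psi'\phi\phi')+O(\epsilon\epsilon_1).
\end{align*}
By \eqref{MM}, $(\mu^c,\nu^c,\frac12\mu_x^c,\frac12\nu_x^c)$ satisfies the same relations. Let $e_1$ and $e_2$ be the norms of the errors in $(\phi,\phi')$ and $(\psi,\psi')$. As long as they are at most $1$,
\[
\wh e_1\le e_1+C\epsilon_2(e_1+e_2+\epsilon),\qquad\wt e_2\le e_2+C\epsilon_1(e_1+e_2+\epsilon).
\]
Induction on $n+m$ gives existence and $e_j\le\epsilon(1+3C\epsilon_1)^n(1+3C\epsilon_2)^m=O(\epsilon)$.

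On $m=0$, \eqref{mid} shows that $r_n=\mu-\mu^c$ obeys $r_{n+1}+r_n=\epsilon_1F(n\epsilon_1)+O(\epsilon_1^2)$ with $F$ smooth. Since $r_0=0$, we get $r_1=O(\epsilon_1)$ and $r_{n+2}-r_n=O(\epsilon_1^2)$, so $r_n=O(\epsilon_1)$. Summing the second relation of \eqref{mid} over $m$ proves the claim for $\mu$. The proof for $\nu$ is the same.
\end{proof}

\section{Local and nonlocal reductions}

\subsection{Local reduction}

Let $\cH_p\subset\cE_p$ be the fixed set of \eqref{sym-a}. It is defined by either of the equivalent conditions
\begin{equation}\label{herm}
L^\sharp JL=(p^2-\lambda^2)J\qquad\Longleftrightarrow\qquad c=b^\dagger,\quad\alpha/p\text{ and }\delta/p\text{ are unitary}.
\end{equation}
The \emph{dFL equation} is \eqref{model} with $\nu=\mu^\dagger$ and $L_j\in\cH_{p_j}$.

By \eqref{Lv}, $\alpha-\alpha^\dagger=\ii bb^\dagger$. So the eigenvalues of $\alpha/p$ have arguments in $[0,\pi]$. We call their sum $\theta(L)$ the \emph{charge} of the edge, and write $\theta_j=\theta(L_j)$. The charge is continuous, satisfies $\|b\|^2\le2p\theta$, and vanishes only at $L=\lambda+p\sigma$. In the scalar case $\cD'=\cD^*$ and
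\begin{equation}\label{cos}
P=2p_1\cos\theta_1,\qquad Q=2p_2\cos\theta_2 .
\end{equation}

\begin{prop}\label{P-Gr}
The map $L\mapsto\ker L(p)$ is a homeomorphism of $\cH_p$ onto the Grassmannian of $d_2$-planes in $\mathbb C^d$. Moreover,
\begin{equation}\label{perp}
\ker L(-p)=\big(J(p)\ker L(p)\big)^\perp .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{herm}, $L^\vee=-J^{-1}L^\sharp J$. Hence $J(p)\ker L(p)=J(p)\im L^\vee(p)=\im L(-p)^\dagger$, which is \eqref{perp}. So the map is injective, by Proposition \ref{P-edge}(i). It is continuous because the rank of $L(p)$ is constant. The set $\cH_p$ is closed and bounded. Formula \eqref{chart} with $\eta=\xi^\dagger$ gives an element of $\cH_p$ for every $\xi$. The image is therefore compact and dense.
\end{proof}

By \emph{Goursat data} we mean $w(0,0)$ and arbitrary matrices in $\cH_{p_1}$ and $\cH_{p_2}$ on the edges of the positive $n$-axis and $m$-axis, respectively.

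\begin{theorem}\label{T-global}
For all Goursat data the dFL equation has exactly one solution on $n,m\ge0$. It depends continuously on the data and obeys the conservation law
\begin{equation}\label{cons}
\wh\theta_1+\theta_2=\wt\theta_2+\theta_1 .
\end{equation}
In the scalar case $\cD$ never vanishes and $P,Q$ are real everywhere.
\end{theorem}

\begin{proof}
It suffices to treat one quadrilateral. Let $\wh L_1\in\cH_{p_1}$ have kernel $L_2(p_1)\ker L_1(p_1)$ at $p_1$. For $v_\pm\in\ker L_1(\pm p_1)$, equations \eqref{herm} and \eqref{perp} give
\[
(L_2(-p_1)v_-)^\dagger J(p_1)L_2(p_1)v_+=(p_2^2-p_1^2)\,v_-^\dagger J(p_1)v_+=0 .
\]
By \eqref{perp} and a dimension count, $\ker\wh L_1(-p_1)=L_2(-p_1)\ker L_1(-p_1)$. Define $\wt L_2$ symmetrically. Theorem \ref{T-model} now gives existence and uniqueness, and Proposition \ref{P-Gr} gives continuity.

At $\lambda=0$, \eqref{model} gives $\wh\alpha_1\alpha_2=\wt\alpha_2\alpha_1$. Taking determinants proves \eqref{cons} modulo $2\pi$. It holds exactly because $\cH_{p_1}\times\cH_{p_2}$ is connected and both sides vanish at $(E_1,E_2)$. The last sentence follows from Proposition \ref{P-scalar} and \eqref{cos}.
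\end{proof}

\subsection{Soliton solutions}

We need a description of the solitons that remains regular when their poles collide. Let $\chi$ be a monic scalar polynomial of degree $\cN$ with all roots in $\operatorname{Re}\lambda>0$. Let $\beta$ be a $d_1\times d_2$ matrix polynomial of degree less than $\cN$. Common factors are allowed. Put
\[
\rho=\frac\beta\chi,\qquad B_+=\begin{pmatrix}I&-\rho\\0&I\end{pmatrix},\qquad B_-=\begin{pmatrix}I&0\\ \ii\lambda\rho^\sharp&I\end{pmatrix}.
\]
We write $\Gamma_1,\Gamma_2$ for the block columns of a matrix $\Gamma$. The next proof is a finite-dimensional form of the vanishing lemma for Riemann--Hilbert problems \cite{Z}.

\begin{prop}\label{P-Gamma}
There is a unique rational matrix $\Gamma=\Gamma[\rho]$ such that
\begin{itemize}
\item[(a)] $\Gamma^\pm:=\Gamma B_\pm$ has no finite pole in $\pm\operatorname{Re}\lambda\ge0$;
\item[(b)] $\Gamma(\infty)=g(z)$ for some $z$, and $\Gamma_{21}(0)=0$.
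\end{itemize}
It satisfies $\det\Gamma=1$, $\Gamma^\sharp J\Gamma=J$ and $z=w^\dagger$, where $w=w[\rho]:=\lim_{\lambda\to\infty}\lambda\Gamma_{12}$. Both $w$ and the Taylor coefficients of $\Gamma^+$ at $p_1,p_2$ are real-analytic functions of the coefficients of $\chi$ and $\beta$.
\end{prop}

\begin{proof}
A rational row $\gamma=(\gamma_1,\gamma_2)$, bounded at infinity, satisfies (a) if and only if $\gamma=(\pi_1/\chi^\sharp,\pi_2/\chi)$, where $\pi_1,\pi_2$ are polynomial rows of degree at most $\cN$ and
\[
\chi\mid\chi^\sharp\pi_2-\pi_1\beta,\qquad\chi^\sharp\mid\chi\pi_1+\ii\lambda\pi_2\beta^\sharp .
\]
These are $\cN d$ linear equations for $(\cN+1)d$ unknowns. Condition (b) adds $d$ more. It prescribes $\gamma(\infty)$ for the first $d_1$ rows, and $(\gamma_1(0),\gamma_2(\infty))$ for the others.

We have $B_+J^{-1}B_-^\sharp=B_-J^{-1}B_+^\sharp=J^{-1}$. So for two such rows $\gamma,\gamma'$, the function $\gamma J^{-1}\gamma'^\sharp$ has no pole except at $0$. Therefore
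\begin{equation}\label{pair}
\gamma J^{-1}\gamma'^\sharp=\frac{\gamma_1(0)\gamma_1'(0)^\dagger}{\ii\lambda}+\gamma_2(\infty)\gamma_2'(\infty)^\dagger .
\end{equation}
Let $\gamma=\gamma'$ solve one of the two homogeneous systems. In the first case the left side of \eqref{pair} is $O(\lambda^{-2})$, and in the second the right side is zero. In both cases the two sides vanish identically. At $\lambda=-\ii s$ with $s>0$ the left side equals $|\gamma_1|^2/s+|\gamma_2|^2$, so $\gamma=0$. Both square systems are thus nonsingular. Analyticity follows from Cramer's rule, because the rows of $\chi^\sharp\Gamma^+$ are the polynomials $\big(\pi_1,(\chi^\sharp\pi_2-\pi_1\beta)/\chi\big)$.

By (a) and (b), $\det\Gamma$ is entire and tends to $1$. By \eqref{pair},
\[
\Gamma J^{-1}\Gamma^\sharp=\diag\big(\Gamma_{11}(0)\Gamma_{11}(0)^\dagger/(\ii\lambda),I\big).
\]
Comparing the $1/\lambda$ terms at infinity in the first block row shows that $\Gamma_{11}(0)$ is unitary and $z=w^\dagger$. So $\Gamma J^{-1}\Gamma^\sharp=J^{-1}$, which is equivalent to $\Gamma^\sharp J\Gamma=J$.
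\end{proof}

Take distinct $k_1,\dots,k_\cN\notin\{p_1,p_2\}$ with positive real parts, and constant matrices $a_l^0\in\mathbb C^{d_1\times d_2}$, which may vanish. Put
\begin{equation}\label{rho}
\rho=\sum_{l=1}^\cN\frac{a_l}{\lambda-k_l},\qquad
a_l=\Big(\frac{k_l+p_1}{k_l-p_1}\Big)^n\Big(\frac{k_l+p_2}{k_l-p_2}\Big)^ma_l^0 .
\end{equation}

\begin{prop}\label{P-sol}
For \eqref{rho}, $w=w[\rho]$ and $L_j=(T_j\Gamma)E_j\Gamma^{-1}$ solve the dFL equation on all of $\mathbb Z^2$. Explicitly,
\begin{equation}\label{sol}
\mu=(-1)^n\sum_{l=1}^\cN f_l,\qquad
f_l=a_l+\ii\sum_{r,s=1}^\cN\frac{k_s^*\,f_ra_s^\dagger a_l}{(k_r+k_s^*)(k_s^*+k_l)} .
\end{equation}
\end{prop}

\begin{proof}
The function $(\lambda-p_j)T_j\rho-(\lambda+p_j)\rho$ has no poles, so both matrices $(T_jB_\pm)^{-1}E_jB_\pm$ are polynomial. By (a) and $\det\Gamma^\pm=1$, $L_j$ is a polynomial. By (b) it has the shape \eqref{L}, with $c_j=T_jz-z$. The upper right block of $L_j\Gamma=(T_j\Gamma)E_j$ at infinity gives $b_j=T_jw-w$. The matrix $L_j$ inherits its determinant and \eqref{herm} from $E_j$. Then $L_j^\vee=-J^{-1}L_j^\sharp J$ is a polynomial, so $L_j\in\cH_{p_j}$. Equation \eqref{model} holds because $E_1$ and $E_2$ commute.

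For simple poles, (a) and (b) read
\begin{equation}\label{pf}
\begin{aligned}
\Gamma_{11}&=I-\sum_l\frac{\ii k_l^*\Gamma_{12}(-k_l^*)a_l^\dagger}{\lambda+k_l^*},&
\Gamma_{12}&=\sum_l\frac{\Gamma_{11}(k_l)a_l}{\lambda-k_l},\\
\Gamma_{21}&=\sum_l\frac{\ii\lambda\Gamma_{22}(-k_l^*)a_l^\dagger}{\lambda+k_l^*},&
\Gamma_{22}&=I+\sum_l\frac{\Gamma_{21}(k_l)a_l}{\lambda-k_l}.
\end{aligned}
\end{equation}
The first line is equivalent to \eqref{sol} with $f_l=\Gamma_{11}(k_l)a_l$.
\end{proof}

We call this an \emph{$\cN$-soliton solution}. In the scalar case \eqref{sol} reads
\[
w=(1,\dots,1)(I-\ii MK^*M^*)^{-1}(a_1,\dots,a_\cN)^T,\qquad K=\diag(k_l),\quad M_{ls}=\frac{a_l}{k_l+k_s^*}.
\]
Up to a diagonal similarity, this is the Cauchy matrix soliton of \cite[Theorem 5.2]{MZ}.

\subsection{Completeness of the solitons}

Let $\Omega=\{0,\dots,N_1\}\times\{0,\dots,N_2\}$ with $N_1,N_2\ge1$. We call a dFL solution on $\Omega$ \emph{transversal} if, for $j=1,2$, any two consecutive edges on the $j$-th coordinate axis satisfy
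\begin{equation}\label{trans}
\im L_j(p_j)\cap\ker(T_jL_j)(p_j)=\{0\}.
\end{equation}
We call its corner \emph{degenerate} if $p_1+\alpha_1$ or $p_2+\alpha_2$ is singular at the origin.

In the scalar case $L_j^\vee\in\cH_{p_j}$, and by Proposition \ref{P-Gr} condition \eqref{trans} fails only if $T_jL_j=L_j^\vee$. This means that $b_j$ and the square root both change sign from one edge to the next. So a scalar solution with $P,Q>0$ on the axes is transversal, and its corner is not degenerate.

\begin{theorem}\label{T-complete}
A solution of the dFL equation on $\Omega$ is the restriction of a soliton solution if and only if it is transversal. One can then take $\cN=N_1+N_2+1$ if the corner is not degenerate, and $\cN=N_1+N_2+2$ otherwise. The first number cannot be lowered.
\end{theorem}

\begin{proof}
For a soliton solution, the two spaces in \eqref{trans} are spanned by the two block columns of the invertible matrix $(T_j\Gamma)(p_j)$. This proves necessity.

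Now take a transversal solution, with corner value $w^0$. By Theorem \ref{T-global} it suffices to find a soliton solution with the same Goursat data.

\medskip\noindent\emph{Step 1: reduction to an interpolation problem.}
Fix $j$. Write $p$ and $N$ for $p_j$ and $N_j$ in this step, and let $L^{(0)},\dots,L^{(N-1)}$ be the edges on the $j$-th axis. Let the columns of a constant $d\times d_2$ matrix $Z^{(N)}$ span a complement of $\im L^{(N-1)}(p)$. Put $Z^{(l)}=(L^{(l)})^\vee Z^{(l+1)}$. By Proposition \ref{P-edge}(i), \eqref{trans} and downward induction, the columns of $Z^{(l)}(p)$ are a basis of $\ker L^{(l)}(p)$ for $l<N$. Set $Z_j=Z^{(0)}$.

We claim that a soliton solution has the edges $L^{(l)}$ provided that, at the origin,
\begin{equation}\label{jet}
\Gamma_2\equiv Z_jF\pmod{(\lambda-p_j)^{N_j}}
\end{equation}
for some $F$ holomorphic near $p_j$. Let $\Gamma^{(l)}$ be its matrix at the $l$-th vertex of the axis. Suppose that $l<N$ and $\Gamma_2^{(l)}\equiv Z^{(l)}F^{(l)}$ modulo $(\lambda-p)^{N-l}$. The kernel at $p$ of the $l$-th soliton edge is spanned by $\Gamma_2^{(l)}(p)$, so it equals $\ker L^{(l)}(p)$. By Proposition \ref{P-Gr} that edge is $L^{(l)}$. Hence
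\[
(\lambda-p)\Gamma_2^{(l+1)}=L^{(l)}\Gamma_2^{(l)}\equiv(\lambda^2-p^2)Z^{(l+1)}F^{(l)}\pmod{(\lambda-p)^{N-l}}.
\]
Division by $\lambda-p$ continues the induction and proves the claim.

It remains to find $\rho$ as in \eqref{rho}, at $n=m=0$, with $w[\rho]=w^0$ and with \eqref{jet} for $j=1,2$.

\medskip\noindent\emph{Step 2: a background with the correct corner value.}
Put
\[
\rho_0=\frac a{\lambda-R}+\frac{a'}{\lambda-2R},\qquad R>\max(p_1,p_2).
\]
We choose $R,a,a'$ so that
\begin{itemize}
\item[(A)] $w[\rho_0]=w^0$, and the real derivative of $w[\rho_0]$ with respect to $a$ is invertible;
\item[(B)] for $j=1,2$, the columns of $\Gamma_1[\rho_0](p_j)$ and $Z_j(p_j)$ together span $\mathbb C^d$.
\end{itemize}
Eliminating $\Gamma_{12}$ and $\Gamma_{21}$ from \eqref{pf} gives linear systems for the values $\Gamma_{11}(k_l)$ and $\Gamma_{22}(-k_l)$, where $k_l\in\{R,2R\}$. Their matrices differ from the identity by $R^{-1}$ times a quadratic expression in $a,a'$ and their adjoints. Hence, as $R\to\infty$,
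\[
w[\rho_0]\to a+a',\qquad\Gamma_{11}(p_j)\to I,\qquad R\,\Gamma_{21}(p_j)\to\ii p_j(a+a'/2)^\dagger,
\]
in $C^1$ on bounded sets of $(a,a')$. For large $R$ we can therefore satisfy (A) with $a'=0$ and $a$ near $w^0$.

If the corner is not degenerate, then $\ker L_j(p_j)$ at the origin meets $\mathbb C^{d_1}\oplus0$ trivially. Since $\Gamma_1(p_j)\to\binom I0$, (B) also holds for large $R$, and we keep $a'=0$.

Otherwise, fix $R$ so large that both maps $(a,a')\mapsto\big(w[\rho_0],R\,\Gamma_{21}(p_j)\Gamma_{11}(p_j)^{-1}\big)$ are local diffeomorphisms at the chosen point. Near that point, the span of $\Gamma_1(p_j)$ is then a local coordinate on the level set $w[\rho_0]=w^0$. The complements of a fixed subspace form an open dense set. So (B) holds for both $j$ after a small move in the level set, and (A) persists.

We now freeze $R$ and $a'$. Let $a^0$ be the chosen value of $a$, and $\Gamma^0$ the corresponding $\Gamma[\rho_0]$.

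\medskip\noindent\emph{Step 3: adding poles near $p_1$ and $p_2$.}
Let $\omega=(\lambda-p_1)^{N_1}(\lambda-p_2)^{N_2}$. For small real $\varepsilon$ and a $d_1\times d_2$ matrix polynomial $h$ of degree less than $N_1+N_2$, put
\[
\rho=\rho_0+\frac{\varepsilon h}{\varepsilon-\omega},\qquad Y=\Gamma^+[\rho]\binom{\rho_0+h}{I}.
\]
Apply Proposition \ref{P-Gamma} with $\chi=(\lambda-R)(\lambda-2R)(\omega-\varepsilon)$. It shows that $w[\rho]$ and the Taylor coefficients of $Y$ at $p_1,p_2$ are real-analytic in $(a,h,\varepsilon)$, including at $\varepsilon=0$. Since $\Gamma_2=\Gamma^+\binom\rho I$, and $\varepsilon/(\varepsilon-\omega)\equiv1$ modulo $\omega$ when $\varepsilon\neq0$,
\begin{equation}\label{Y}
Y\equiv\Gamma_2[\rho]\pmod\omega\quad\text{if }\varepsilon\ne0,\qquad
Y=\Gamma[\rho_0]\binom hI\quad\text{if }\varepsilon=0 .
\end{equation}

For a $d\times d_2$ matrix $X$ holomorphic near $p_1$ and $p_2$, write $(\Gamma^0)^{-1}X=\binom{X'}{X''}$. If $X''$ is invertible at both points, let $[X]$ be the polynomial of degree less than $N_1+N_2$ that is congruent to $X'(X'')^{-1}$ modulo $\omega$. Let $Z$ equal $Z_j$ near $p_j$. By (B), $h^0=[Z]$ is defined.

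Consider the map $\Psi_\varepsilon(a,h)=(w[\rho],[Y])$ near $(a,h,\varepsilon)=(a^0,h^0,0)$. At $\varepsilon=0$ its first component does not depend on $h$, and by \eqref{Y} we have $\Psi_0(a^0,h)=(w^0,h)$. So the derivative of $\Psi_0$ at $(a^0,h^0)$ is triangular, and it is invertible by (A). By the implicit function theorem, the equation $\Psi_\varepsilon(a,h)=(w^0,h^0)$ has a solution for every small $\varepsilon$.

Fix a small $\varepsilon\neq0$. The equality $[Y]=[Z]$ means that $Y\equiv Z(Z'')^{-1}Y''$ modulo $\omega$. By \eqref{Y}, this is \eqref{jet} for both $j$. The $N_1+N_2$ roots of $\omega=\varepsilon$ are simple, and they are close to $p_1$ or $p_2$ but different from them. So $\rho$ has the form \eqref{rho}. Its poles lie among these roots, $R$ and, only at a degenerate corner, $2R$.

\medskip\noindent\emph{Step 4: the lower bound.}
The solution $w\equiv w^0\ne0$, $L_j\equiv E_j$ is transversal, and its corner is not degenerate. Suppose that it is the restriction of an $\cN$-soliton solution. At the origin,
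\[
(\lambda+p_j)^{N_j}\Gamma_{12}=(\lambda-p_j)^{N_j}T_j^{N_j}\Gamma_{12},\qquad j=1,2 .
\]
So $\omega$ divides the polynomial $\Gamma_{12}\prod_l(\lambda-k_l)$, whose leading term is $w^0\lambda^{\cN-1}$. Hence $\cN-1\ge N_1+N_2$.
\end{proof}

\begin{cor}\label{C-closure}
The set of dFL solutions on $\Omega$ is the closure of the set of restricted soliton solutions. So any continuous relation among finitely many vertex and edge variables that holds for all solitons holds for every dFL solution on a rectangle containing them.
\end{cor}

\begin{proof}
The solution set is closed. By Proposition \ref{P-Gr}, any Goursat data can be made transversal by successive, arbitrarily small changes of the edges. Apply Theorems \ref{T-global} and \ref{T-complete}.
\end{proof}

\begin{remark}
The extra solutions in Theorem \ref{T-families} use negative roots. One cannot simply forbid these, because the solitons use them too. In the scalar case take $L_1=E_1$ and $\theta_2$ slightly below $\pi$. Then $Q<0$. By \eqref{map-a}, $\wh\xi_1=-b_2/(p_1+\delta_2)$ is small and nonzero, so $P,\wh P>0$ and $\wh b_1\ne0$. Replacing $Q$ by $|Q|$ changes the difference of the two sides of \eqref{F1} by $-2Q\wh b_1\neq0$. By Theorem \ref{T-complete} this quadrilateral belongs to a three-soliton solution. Hence, for every admissible $p,q$, the first family of \cite{MZ} read with positive roots fails on one of its solitons.
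\end{remark}

\subsection{The initial value problem on the line}

A \emph{row} is a sequence $(w(m),L_2(m))_{m\in\mathbb Z}$ with $L_2(m)\in\cH_{p_2}$ and $b_2=\wh w-w$. Its charge is
\[
\cC=\sum_{m\in\mathbb Z}\theta_2(m),
\]
the lattice analogue of $\frac12\int\operatorname{tr}(\mu_x\mu_x^\dagger)\,dx$. Given a row of finite charge at $n=0$, we seek a dFL solution on $n\ge0$ with
\begin{equation}\label{BC}
\theta_1(n,m)\to0\quad\text{as }m\to\pm\infty,\quad\text{for each }n\ge0 .
\end{equation}
In the scalar case \eqref{BC} says that $\mu+\wt\mu\to0$ and $P\to2p$.

For $k>0$ with $k\ne p_2$, consider the linear problem
\begin{equation}\label{lin}
\Phi_{m+1}=L_2(m;k)\Phi_m .
\end{equation}
Put $\varrho=\max(k,p_2)$. Let $\cS$ and $\cU$ be the spaces of solutions for which $\varrho^{-m}\Phi_m$ stays bounded as $m\to+\infty$ and as $m\to-\infty$, respectively. Put $\kappa(k)=\dim(\cS\cap\cU)$, and call $k$ an \emph{eigenvalue} if $\kappa(k)>0$. For a space $\cK$ of solutions, $\cK_m$ denotes the space of their values at $m$. Let $W_1=\mathbb C^{d_1}\oplus0$ and $W_2=0\oplus\mathbb C^{d_2}$. We use the following form of the Poincar\'e--Perron theorem, proved in Appendix B.

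\begin{prop}\label{P-Perron}
We have $\dim\cS=d_2$ and $\cS_m\to W_2$ as $m\to+\infty$. If $\cK\cap\cS=\{0\}$, the unit vectors of $\cK_m$ approach $W_1$ uniformly as $m\to+\infty$. The same holds for $\cU$ as $m\to-\infty$, with the indices $1$ and $2$ exchanged.
\end{prop}

\begin{theorem}\label{T-line}
Let the initial row have finite charge $\cC$.

{\rm(i)} A solution with \eqref{BC} exists if and only if $p$ is not an eigenvalue. It is unique, and every row has charge $\cC$. If $\mu(0,\cdot)\in\ell^2$, then $\mu(n,\cdot)\in\ell^2$ for all $n\geq0$.

{\rm(ii)} We have $\sum_k\kappa(k)\le\cC/\pi$. So at most $\cC/\pi$ values of $p$ are excluded, and none if $\cC<\pi$. In the scalar case, any $r$ distinct positive numbers other than $p_2$ are eigenvalues of some row of charge $r\pi$.

{\rm(iii)} In the scalar case, $\cC\le\pi/2$ implies $P,Q\ge0$ everywhere. The constant $\pi/2$ cannot be increased, even if $Q>0$ on the whole initial row.
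\end{theorem}

\begin{proof}
By Proposition \ref{P-Gr}, Theorem \ref{T-global} and \eqref{ker}, extensions of the row to $n=1$ correspond bijectively to $d_2$-dimensional spaces $\cK$ of solutions of \eqref{lin} at $k=p$, through $\ker L_1(m;p)=\cK_m$. Sum \eqref{cons} over $m$. Since $\theta_1$ is bounded and $\wt\theta_2\ge0$, the new row has finite charge, the limits $\theta_1(\pm\infty)$ exist, and
\begin{equation}\label{bal}
\wt\cC=\cC+\theta_1(+\infty)-\theta_1(-\infty).
\end{equation}
For $k\ne p$, the map $\Phi\mapsto L_1(k)\Phi$ sends solutions of \eqref{lin} to solutions for the new row. The matrices $L_1(m;k)^{\pm1}$ are bounded because $\cH_p$ is compact. Hence
\begin{equation}\label{iso}
\wt\kappa(k)=\kappa(k)\qquad(k\ne p).
\end{equation}
Finally, let $\Pi$ be the orthogonal projector onto a $d_2$-plane $W'\oplus W''$ with $W'\subset W_1$ and $W''\subset W_2$. The element of $\cH_p$ with this kernel is $\lambda+p(I-2\Pi)$, and its charge is $\pi\dim W'$.

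(i) The condition $\theta_1(+\infty)=0$ means $\cK_m\to W_2$. By Proposition \ref{P-Perron} it is equivalent to $\cK=\cS$, which proves uniqueness. Take $\cK=\cS$ and split it into $\cS\cap\cU$ and a complement. By the same proposition, every limit point of $\cS_m$ as $m\to-\infty$ has the form $W'\oplus W''$ with $\dim W'=\kappa(p)$. Thus
\begin{equation}\label{drop}
\theta_1(-\infty)=\pi\kappa(p),\qquad\wt\cC=\cC-\pi\kappa(p).
\end{equation}
So the first step can satisfy \eqref{BC} exactly when $\kappa(p)=0$, and then it conserves the charge.

In that case $L_1\to E_1$ at both ends. The spaces $\im L_1(m;p)$ are the values of a $d_1$-dimensional space of solutions for the new row, and they tend to $W_1$ at both ends. By Proposition \ref{P-Perron} this space is $\wt\cU$, and it meets $\wt\cS$ trivially. Hence $\wt\kappa(p)=0$, and the step can be repeated indefinitely.

For the last claim, note that $\sum_m\|b_2\|^2\le2p_2\cC$. For large $|m|$ the coordinate $\xi_1$ is defined, and it tends to $0$. Since $|p_1-p_2|<p_1+p_2$, equation \eqref{map-a} gives
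\[
\|\xi_1(m)\|\le c_0\|\xi_1(m+1)\|+C\|b_2(m)\|,\qquad c_0<1,
\]
for large $|m|$. Iteration and Young's inequality show that $\xi_1$ is square summable at both ends. So $\wt w-w=b_1\in\ell^2$.

(ii) For an eigenvalue $k$, perform the step with $k$ in place of $p$ and $\cK=\cS$. By \eqref{drop} and \eqref{iso}, it lowers the charge by $\pi\kappa(k)$ and keeps all other multiplicities. Do this successively for any finite set of eigenvalues. The bound follows because the charge is never negative.

For sharpness, take a scalar row with $\kappa(k)=0$, and perform the step at $k$ with a line $\cK\ne\cS,\cU$. Then $\cK_m$ tends to $W_2$ at $-\infty$ and to $W_1$ at $+\infty$. By \eqref{bal} the charge grows by $\pi$. The line $\im L_1(m;k)$ tends to $W_1$ at $-\infty$ and to $W_2$ at $+\infty$, so $k$ becomes an eigenvalue. Start from $L_2\equiv E_2$, repeat this $r$ times, and use \eqref{iso}.

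(iii) The solution exists by (i) and (ii). We have $\theta_2\le\cC$, and \eqref{cons} gives $\theta_1(m)=\sum_{l\ge m}(\theta_2(l)-\wt\theta_2(l))\le\cC$. The first claim follows from \eqref{cos}.

For the second, take a row with $L_2(m)=E_2$ for $m\ne0$ and $\theta_2(0)=\cC<\pi$. Then $\xi_1(1)=0$, so $\xi_1(0)=b_2/(p_1+\alpha_2)$ by \eqref{map-a}. At $\cC=\pi/2$,
\[
\tan\frac{\theta_1(0)}2=p_1|\xi_1(0)|^2=\frac{2p_1p_2}{p_1^2+p_2^2}\in(0,1).
\]
The new row has $\wt\theta_2(0)=\cC-\theta_1(0)$, and its other edge charges add up to $\theta_1(0)$. So for every $\cC$ slightly above $\pi/2$ we have $\wt Q>0$ on the whole row, while $Q(0)<0$. The reflection \eqref{sym-b} preserves the dFL equation and all edge charges, and it exchanges the order of the two rows. This gives the required example.
\end{proof}

\subsection{Nonlocal reductions}

The fixed points of \eqref{sym-b} and \eqref{sym-c} are given by
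\begin{align}
&\nu=\mu_-^T,&&\alpha_j=\alpha_{j,-}^T,&&\delta_j=\delta_{j,-}^T;\label{nl1}\\
&\nu=\ii\mu_-^\dagger,&&\alpha_j=\alpha_{j,-}^\dagger,&&\delta_j=\delta_{j,-}^\dagger .\label{nl2}
\end{align}
By Proposition \ref{P-sym}, under either constraint equation \eqref{model} on a quadrilateral is equivalent to \eqref{model} on the reflected one. Thus the model that has the local reduction also has both nonlocal reductions, with no recombination of equations. In the scalar case, Theorem \ref{T-families} shows that solutions with \eqref{nl2} satisfy all four nonlocal dFL equations of \cite{MZ}. No lattice version of the reduction \eqref{nl1} is given there.

\section{Concluding remarks}

The four symmetric families of \cite{MZ} are consequences of one single-valued model, which extends to matrix fields. Under the local reduction this model is the closure of the Cauchy matrix solitons, so no stronger equation can be derived from them. It has no singularities, and on the line the only obstruction to its solvability is an eigenvalue at $p$.

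Some questions remain. We do not know whether the additional soliton at a degenerate corner is ever necessary. The global results rely on the compactness of $\cH_p$, and we have not proved them for the nonlocal reductions, whose solitons can be singular \cite{MZ}. The case $pq=1$ is not covered.

\appendix

\section{Proof of Theorem \ref{T-families}}

Put $X=\wt w-\wh w$, $Y=\wh{\wt w}-w$, $X'=\wt z-\wh z$ and $Y'=\wh{\wt z}-z$. In the variables \eqref{wz}, the first equations of Families 1--4 in \cite[Section 2.2]{MZ} are, up to nonzero factors,
\begin{subequations}\label{Fam}
\begin{align}
X(\wh P+Q+\ii\wh b_1Y')&=Y(P-Q+\ii b_1X'),\label{F1}\\
X(\wh P+Q-\ii b_2Y')&=Y(\wh P-\wt Q-\ii\wt b_2X'),\\
X(P+\wt Q+\ii\wt b_2Y')&=Y(P-Q+\ii b_2X'),\\
X(P+\wt Q-\ii b_1Y')&=Y(\wh P-\wt Q-\ii\wh b_1X').
\end{align}
\end{subequations}
The second equations arise by $w\leftrightarrow z$ and $\ii\to-\ii$. By \eqref{sym-a} it suffices to prove \eqref{Fam}.

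The first row of $g(-z)S_jg(z)$ is $(\varphi_j/2,b_j)$, where
\[
\varphi_1=P+\ii b_1(z+\wt z),\qquad\varphi_2=Q+\ii b_2(z+\wh z).
\]
Conjugate $\Sigma=S_1'+S_2=S_2'+S_1$ and \eqref{Sigma} in the same way. Their first rows give
\[
\wh\varphi_1+\varphi_2=\varphi_1+\wt\varphi_2=:A,\qquad\varphi_1-\varphi_2=\wh\varphi_1-\wt\varphi_2=:B,\qquad XA=YB .
\]
Since $Y=\wh b_1+b_2=b_1+\wt b_2$ and $X=b_1-b_2=\wh b_1-\wt b_2$, the two brackets in each line of \eqref{Fam} are $A-\ii\zeta Y$ and $B-\ii\zeta X$. Here $\zeta$ equals $z+\wh z$, $\wh z+\wh{\wt z}$, $z+\wt z$ and $\wt z+\wh{\wt z}$, respectively. This proves \eqref{Fam}.

For the second statement, let $f$ be any nonconstant sequence whose increments have squared modulus at most $2\min(p_1,p_2)$, and put $z=w^*$. In the two examples below all roots are real, and $|\alpha_j|=p_j$ for either choice of root.

Take $w=f(m)$ and $P=(-1)^m2p_1$. Then $b_1=0$ and $Y=-X$, and Families 1 and 4 hold. Where $X\ne0$, \eqref{scalar} would require $\cD=p_2^2-p_1^2$, that is, $\alpha_1\alpha_2=p_1^2$.

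Take $w=f(n)$ and $Q=(-1)^n2p_2$. Then $b_2=0$ and $Y=X$, and Families 2 and 3 hold. Where $X\neq0$, \eqref{scalar} would require $\alpha_1\alpha_2=p_2^2$.

Both requirements contradict $|\alpha_1\alpha_2|=p_1p_2$. \qed

\section{Proof of Proposition \ref{P-Perron}}

The matrices in \eqref{lin} are invertible. Since the charge is finite, they tend to $k+p_2\sigma$. Also $|k-p_2|<\varrho<k+p_2$. For a nonzero solution, let $t_m\in[0,\infty]$ be the norm of its $W_2$-component divided by that of its $W_1$-component. There are $c_0<1$ and $e_m\to0$, independent of the solution, such that for large $m$
\[
t_{m+1}\le\frac{c_0t_m+e_m}{1-e_mt_m}\qquad\text{whenever }e_mt_m<1 .
\]
So for each $T>0$ there is $m_T$ with the following property. If $t_{m_0}\le T$ at some $m_0\ge m_T$, then $t_m\le T$ for all $m\geq m_0$, and $t_m\to0$ at a rate depending only on $m_0$ and $T$.

This leaves two cases. Either $t_m\to0$, and then $|\Phi_{m+1}|/|\Phi_m|\to k+p_2$. Or $t_m>T$ for all $T$ and all $m\ge m_T$, and then this ratio tends to $|k-p_2|$. The second case describes $\cS\setminus\{0\}$. Hence the unit vectors of $\cS_m$ approach $W_2$ uniformly, and $\dim\cS\le d_2$.

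The solutions with $\Phi_M\in W_2$ form a $d_2$-dimensional space, and they have $t_m>1$ for $m_1\le m\le M$. Any limit point of these spaces as $M\to\infty$ has $t_m\ge1$ for all $m\ge m_1$, so it lies in $\cS$. Thus $\dim\cS=d_2$.

If $\cK\cap\cS=\{0\}$, the open sets $\{t_m<1\}$ with $m\ge m_1$ cover the projective space of $\cK$. Finitely many of them suffice, which gives the uniform convergence to $W_1$. The statements for $m\to-\infty$ follow by applying the same argument to the inverse matrices. \qed

\end{document}
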